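# A short proof of Arthur's multiplicity formula for inner forms with regular algebraic infinitesimal character

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Taïbi's multiplicity formula for inner forms of special orthogonal and symplectic groups. We deduce the required identity at the real places directly from tempered endoscopy. This removes the Adams–Johnson character identities, Johnson's resolutions, and the comparison theorem of Arancibia–Mœglin–Renard. We also determine a global sign on which the formula depends in the symplectic case.

## 1. Introduction

**Known results.** Arthur [A13] proved the multiplicity formula for quasi-split symplectic and special orthogonal groups. The results he assumed are supplied by [MW], [AGIKMS] and the preprint [HD]. Taïbi [T] extended the formula to inner forms that are quasi-split outside a set of real places, at which they have discrete series and the infinitesimal character is regular algebraic (Theorem 1).

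The global step of his proof is a short computation, which we keep. The substance is a character identity at the real places (Theorem 2), which he obtains from three sources:

- the endoscopic identities of Adams and Johnson [AJ, Theorem 2.21];
- Johnson's resolutions, used to normalise those identities;
- the main theorem of [AMR], which identifies Adams–Johnson packets with Arthur's.

The proof in [AMR] makes Johnson's resolutions equivariant, computes the Whittaker sign of every term, and constructs a twisted induction functor. The only other route I know uses microlocal geometry [AAM, Ara]. Later global results for non-quasi-split orthogonal groups [CZ, Ish, MR2] either restrict the parameters or define the local packets indirectly.

**What is new.**

1. Section 3 proves Theorem 2 without any of the three sources above. Arthur's stable character is alternating under a certain Weyl group and has small exponents. Both facts can be seen on $\mathrm{GL}_N$ without computing the twisted character of a Speh representation, and both survive endoscopic transfer. They force the transfer to be a combination of modules $A_{\mathfrak q}(\lambda)$, whose coefficients can be read off from discrete series. Translation functors were used with twisted transfer in [MR1, AAM].
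2. Short direct arguments replace Waldspurger's explicit transfer factors and Clozel's purity lemma.
3. The arXiv version of [T] asserts in §3.2.3 that transfers from inner forms of $\mathrm{Sp}_{2n}$ are invariant under the outer automorphism of the endoscopic group. For non-split forms they are anti-invariant (Lemma 5). Hence Arthur's stable multiplicity formula does not apply directly, and the statement needs a sign convention. I know of no correction in the literature. Section 6 supplies the missing step, which the orthogonal cases do not need.

## 2. Statement and inputs

Let $F$ be a number field and $G^*$ one of the quasi-split groups $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}^\alpha_{2n}$. Fix a global Whittaker datum, and write $\mathrm{Std}:{}^LG^*\to\mathrm{GL}_N(\mathbb C)$ for the standard representation. Let $(G,\Xi,z)$ be a rigid inner twist of $G^*$, pure in the orthogonal cases. Let $S$ be a non-empty set of real places such that $G$ has discrete series at the places of $S$ and is quasi-split elsewhere.

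On an even special orthogonal group, $\theta$ denotes conjugation by a rational element of determinant $-1$. A test function is *symmetric* if its orbital integrals are $\theta$-invariant at every place and on every even orthogonal factor. On endoscopic groups only stable orbital integrals matter.

For a discrete parameter $\psi=\boxplus_i\tau_i[d_i]\in\widetilde\Psi_{\rm disc}(G^*)$ we use Arthur's notation $m_\psi,\mathcal S_\psi,s_\psi,\epsilon_\psi$. Here $m_\psi\in\{1,2\}$ counts the $\widehat G$-classes of parameters above $\psi$. Let $C_\psi^+$ be the centraliser of $\psi$ in $\widehat G$, or its preimage in $\mathrm{Spin}_{2n+1}(\mathbb C)$ in the symplectic case.

For $v\notin S$, the packet $\Pi_{\psi_v}$ is Arthur's, with its pairing twisted by $z_v$ as in [K3, §6]. For $v\in S$ it is the Adams–Johnson packet of §3.3. Their restricted product is $\Pi_\psi$. The product of the local pairings is a character $\langle\cdot,\pi\rangle$ of $\mathcal S_\psi$ [K2].

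**The symplectic convention.** If $G^*$ is symplectic, let $S_0\subset S$ be the set of non-split places, which has even cardinality. Otherwise put $S_0=\emptyset$. When $\tau_i$ is orthogonal of even dimension, its localisation is defined only up to the full orthogonal group. At $v\in S_0$ the pairing depends on the representative (Remark 6).

For an even-dimensional summand $\eta$ of $\psi$, let $\mathrm{Pf}(\eta)$ be the product over $S_0$ of the Pfaffians of the infinitesimal characters of the $\eta_v$. We choose the localisations *coherently*: for each even-dimensional $\eta=\tau_i[d_i]$, the number $\mathrm{Pf}(\eta)$ equals the same product formed from a discrete automorphic representation with parameter $\eta$ of the quasi-split even orthogonal group. Proposition 7 shows that this is always possible.

**Theorem 1.** *Let $\tilde\nu$ be an archimedean infinitesimal character, taken up to $\theta$ at each place, which is regular algebraic at all $v\in S$. For every $\psi\in\widetilde\Psi_{\rm disc}(G^*)$ with infinitesimal character $\tilde\nu$ and every $v\in S$, $\psi_v$ is an Adams–Johnson parameter. For every symmetric $K$-finite test function $f=\prod f_v$,*
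$$\operatorname{tr}\big(f\mid\mathcal A^2(G,\tilde\nu)\big)=\sum_{\psi\in\widetilde\Psi_{\rm disc}(G^*,\tilde\nu)}m_\psi\sum_{\substack{\pi\in\Pi_\psi\\ \langle\cdot,\pi\rangle=\epsilon_\psi}}\operatorname{tr}\pi(f).$$

Here $\mathcal A^2(G,\tilde\nu)$ is the space of square-integrable automorphic forms with infinitesimal character in $\tilde\nu$.

Apart from classical representation theory, we use the following inputs, all of which also underlie [T]. Elliptic endoscopic groups $H=H_1\times H_2$ carry the usual block-diagonal embeddings $\xi:{}^LH\to{}^LG$. We write $f^H$ for a transfer of $f$, $\mathrm{Tran}$ for the dual map on stable distributions, and $e(G)$ for the Kottwitz sign.

**(I1) Tempered endoscopy** ([Sh], [K1, §5.6], [A96], [A13]). On a quasi-split group, let $M_\varphi$ be the sum of the standard characters with Langlands parameter $\varphi$. These form a basis of the stable virtual characters, up to $\theta$ at finite places. The transfer of $M_{\varphi'}$ is $e(G)\sum\langle\dot s,\pi\rangle I_\pi$, summed over the standard characters $I_\pi$ with parameter $\xi\varphi'$.

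The twisted transfer of $M_\varphi$ is the Whittaker-normalised twisted standard character of $\mathrm{Std}\,\varphi$. Over $\mathbb R$ this is [Me], with the constant fixed in the independent appendix of [AMR]. Ordinary and twisted transfer commute with the centre of the enveloping algebra [MW, I.2.8].

**(I2) Arthur's local theory** [A13, Theorem 2.2.1]. On $G^*$ there is a stable form $\Sigma_\psi$ on symmetric functions. It is characterised by the fact that its twisted transfer is the normalised twisted character of the representation $U_\psi$ of $\mathrm{GL}_N$ attached to $\psi$. If $(\psi,\dot s)$ corresponds to $(H,\psi')$, then
$$\Sigma_{\psi'}(f^H)=e(G)\sum_{\pi\in\Pi_\psi}\langle\dot s s_\psi,\pi\rangle\operatorname{tr}\pi(f).\tag{1}$$
This holds for $G=G^*$, and by [K3, §6.3] for every twist that is trivial as an inner twist. It therefore holds at all $v\notin S$.

**(I3) Stabilisation** ([A03], [A13, §§3.2–3.3]). We have
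$$I^G_{\rm disc}(f)=\sum_H\iota(G,H)\,S^H_{\rm disc}(f^H).\tag{2}$$
This can be separated according to infinitesimal characters and almost all Satake parameters. The adelic transfer factor is the product of Kaletha's local factors [K2].

**(I4) Arthur's global theory** [A13, Theorems 1.5.2, 1.5.3, 4.1.2, Lemma 4.4.1]. The multiplicity formula holds for quasi-split groups. We have $S^H_{\rm disc}=\sum S_{\psi'}$, summed over all parameters of $H$. This decomposition holds on all test functions, by induction from (2) and the corresponding decomposition of $I_{\rm disc}$. For discrete $\psi'$ and symmetric $f'$,
$$S_{\psi'}(f')=m_{\psi'}|\mathcal S_{\psi'}|^{-1}\epsilon_{\psi'}(s_{\psi'})\prod_v\Sigma_{\psi'_v}(f'_v).\tag{3}$$
If $(H,\psi')$ corresponds to $(\psi,s)$, then $\epsilon_{\psi'}(s_{\psi'})=\epsilon_\psi(ss_\psi)$.

## 3. The identity at a real place

In this section $G$ is defined over $\mathbb R$ and has discrete series.

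### 3.1. Parameters

Let $X=\mathbb Z^n$ be the character lattice of a maximal torus, with basis $e_i$, Weyl group $W$ and half-sum of positive roots $\rho$. For $\mu\in\mathbb R^n$ put
$$\tilde\mu=(\mu_1,\dots,\mu_n,[0],-\mu_n,\dots,-\mu_1)\in\mathbb R^N,$$
where the $0$ is present when $N$ is odd.

An *Adams–Johnson parameter* $\psi$ is an Arthur parameter, bounded on $W_{\mathbb R}$, with regular infinitesimal character $\lambda\in\rho+X$. Choose coordinates with $\lambda_1>\dots>\lambda_n\ge0$. Regularity gives
$$\mathrm{Std}\,\psi=\bigoplus_i\delta_{k_i}[d_i]\oplus\psi_0.\tag{4}$$
Here $\delta_k$ is induced from $(z/|z|)^k$. The part $\psi_0$ is $0$ or $\chi[d_0]$, except that in the even orthogonal case it is $0$ or $\chi[d_0]\oplus\chi'$. The characters $\chi,\chi'$ are $1$ or $\mathrm{sgn}$. In the even orthogonal case the determinant is $\mathrm{sgn}^n$, which forces $\chi\ne\chi'$ if $d_0=1$. So (4) is multiplicity free. If $\psi_0\neq0$, put $x=(d_0-1)/2$.

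The entries of $\tilde\lambda$ fall into *segments* of consecutive numbers: two opposite segments for each $\delta_{k_i}[d_i]$, the segment $x,\dots,-x$ for $\chi[d_0]$, and $\{0\}$ for $\chi'$. A *block* consists of the entries of one $\delta_{k_i}[d_i]$, or of those of $\psi_0$.

The Levi subgroup $\widehat L=\mathrm{Cent}(\psi(\mathbb C^\times),\widehat G)$ corresponds to a set $J$ of simple roots of $G$, with Weyl group $W_J$. In suitable coordinates, $J$ consists of the $e_i-e_{i+1}$ with $\lambda_i,\lambda_{i+1}$ in one segment, together with the last simple root ($e_n$, $2e_n$ or $e_{n-1}+e_n$) if $d_0>1$.

### 3.2. Standard facts

These are in [V, Chapters 6–8] and [KV, Chapters VII, VIII, XI].

**(R1) Coherent families.** A virtual character with infinitesimal character $\lambda$ has the form
$$\Theta(\gamma)=\sum_{B\ni\gamma}n(\gamma,B)\left(\frac{e^{\lambda-\rho}}{\prod_{\alpha>0}(1-e^{-\alpha})}\right)_{B}(\gamma)$$
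on regular semisimple elements. Here $B$ runs over complex Borel subgroups and $n$ is locally constant. Replacing $\lambda$ by $\mu\in\lambda+X$ gives a virtual character $\Theta(\mu)$ with infinitesimal character $\mu$, stable if $\Theta$ is. This is the unique such family through $\Theta$ satisfying
$$P\cdot\Theta(\mu)=\sum_\nu P_\nu\,\Theta(\mu+\nu)\qquad\text{for all }P=\sum P_\nu e^\nu\in\mathbb Z[X]^W.$$

Call $\Theta$ *$J$-alternating* if $\Theta(s_\alpha\mu)=-\Theta(\mu)$ for all $\mu$ and all $\alpha\in J$. By linear independence of exponentials, it suffices to check this, for each $\alpha$, at one $\mu$ whose stabiliser lies in $\{1,s_\alpha\}$. A virtual character that is alternating for all simple roots is a combination of finite-dimensional characters.

**(R2) Exponents.** Write $\varphi(z)=z^\lambda\bar z^{-w\lambda}$ and call $w\in W$ the *type* of the Langlands parameter $\varphi$. Let $|\varphi|=\|\lambda-w\lambda\|/\sqrt2$ be the norm of the vector of exponents of $\mathrm{Std}\,\varphi$. On $\mathrm{GL}_N$, a one-dimensional summand with entry $a$ has exponent $a$. An irreducible summand with entries $a,b$ has exponent $(a+b)/2$ twice.

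Every constituent of a standard module other than its Langlands quotient has strictly smaller exponents in the dominance order, and hence smaller norm.

**(R3) Cohomological induction.** Let $Q$ run over the $G(\mathbb R)$-classes of complex parabolic subgroups of type $J$ containing a compact maximal torus. Let $L=Q\cap\bar Q$, and let $\mathcal R_Q$ be cohomological induction in the good range, with target infinitesimal character $\lambda$.

The functor $\mathcal R_Q$ preserves standard modules and their Langlands quotients. It acts on parameters through the embedding ${}^LL\to{}^LG$ of [A89, §5], and it commutes with coherent continuation. Every standard character with type in $W_J$ is $\mathcal R_Q(I)$ for exactly one class $Q$ and one standard character $I$ of $L(\mathbb R)$.

### 3.3. The packets

Each $L$ is a product of unitary groups and a classical group $L_0$. The parameter $\psi$ factors through ${}^LL$ and defines a character of $L(\mathbb R)$. Its image under $\mathcal R_Q$ is $\pi_Q$, and the Adams–Johnson packet is $\{\pi_Q\}$ ([AJ], [A89, §5]).

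The group $L(\mathbb R)$ is connected unless $L_0$ is an indefinite orthogonal group. In that case $x>0$, and there is one other character with the same differential, the twist by the spinor norm. It gives a representation $\pi_Q^-$. The parameter of the trivial representation of $L_0(\mathbb R)$ contains $|\cdot|^x$. Hence the parameter of $\pi_Q$ contains $\chi|\cdot|^x$, and that of $\pi_Q^-$ contains $\mathrm{sgn}\cdot\chi|\cdot|^x$.

The discrete series $\pi_B$ are indexed by classes of Borel subgroups containing a compact maximal torus. The position of $B$ relative to the generic one is represented by a coweight $\mu_B$, and $\langle\dot s,\pi_B\rangle=\mu_B(\dot s)$ [K1, §5.6]. By definition, $\langle\cdot,\pi_Q\rangle$ is the restriction of $\langle\cdot,\pi_B\rangle$ to $C^+_\psi$, for any $B\subset Q$.

Let $q(L)$ be the number of noncompact positive roots of $L$, and let $L^*$ be its quasi-split inner form. All simple roots of the generic Borel subgroup are noncompact. So a root $\alpha$ is noncompact for $B$ exactly when $\mathrm{ht}(\alpha)+\langle\alpha,\mu_B\rangle$ is odd. Since $s_\psi=(2\rho_L)(-1)$, summing over the positive roots of $L$ gives the known relation
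$$\langle s_\psi,\pi_Q\rangle=(-1)^{q(L)-q(L^*)}.\tag{5}$$

**Theorem 2.** *Let $\dot s\in C_\psi^+$ correspond to $(H,\psi')$. Arthur's form $\Sigma_{\psi'}$ extends to a stable virtual character with the infinitesimal character of $\psi'$ such that, on all test functions,*
$$\mathrm{Tran}\,\Sigma_{\psi'}=e(G)\sum_Q\langle\dot s s_\psi,\pi_Q\rangle\,\pi_Q .$$

### 3.4. Two properties of Arthur's form

Choose a dominant $\omega\in X$ that vanishes on the coordinates of $\psi_0$ and takes distinct positive constant values on those of the $\delta_{k_i}[d_i]$. Its stabiliser is $W_J$. Increasing the $k_i$ gives parameters $\psi_t$ with infinitesimal character $\lambda+t\omega$, for integers $t\ge0$. They all have the same $J$, the same centraliser and the same norm $|\varphi_\psi|$, where $\varphi_\psi$ is the associated Langlands parameter.

For large $t$, every $\varphi$ with the infinitesimal character of $\psi_t$ and with $|\varphi|\le|\varphi_\psi|$ has the following properties, since otherwise $|\varphi|$ would grow linearly in $t$.

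- If $\varphi$ is a parameter for $G$, its type lies in $W_J$.
- If $\varphi$ is a parameter for $\mathrm{GL}_N$, the entries of each irreducible summand lie in one block.

We then call $\psi_t$ *spread*. In this subsection $G=G^*$ and $\psi$ is spread.

In the even orthogonal case we extend $\Sigma_\psi$ to all test functions as follows. If $\lambda_n\ne0$, take the unique extension with infinitesimal character $\lambda$. If $\lambda_n=0$, take the $\theta$-invariant extension. In the second case $\varphi_\psi$ is $\theta$-invariant, since it contains $\chi'$.

We need two observations.

**(a)** The representation $U_\psi$ is parabolically induced from characters and Speh representations, and the latter are cohomologically induced from characters of the groups $\mathrm{GL}_{d_i}(\mathbb C)$. Let all these characters vary in their coherent families of finite-dimensional representations. This gives a coherent family $U(\mu)$, for $\mu\in\tilde\lambda+\mathbb Z^N$, passing through all the $U_{\psi_t}$. By Weyl's formula, $U(\mu)$ changes sign when two coordinates belonging to one segment are exchanged.

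**(b)** Let $\kappa_1\ge\dots\ge\kappa_n\ge0$ be integers, and let $E_\kappa$ be the representation of $\mathrm{GL}_N$ with highest weight $\tilde\kappa$. By Jantzen's twisted Weyl formula [Ja], its twisted character is a function $P_\kappa$ of the norm. Here $P_\kappa$ is the irreducible character of highest weight $\kappa$ of $\mathrm{Sp}_{2n}$ (for $N$ odd) or $\mathrm{SO}_{2n+1}$ (for $N$ even).

Hence $P_\kappa\Sigma_\psi$ transfers to the twisted character of $U_\psi\otimes E_\kappa$, and the components with a given infinitesimal character correspond. In particular, if $\tilde\mu$ does not occur in $U_\psi\otimes E_\kappa$, then the $\mu$-component of $P_\kappa\Sigma_\psi$ vanishes on symmetric functions.

**Lemma 3.** *$\Sigma_\psi$ is $J$-alternating.*

*Proof.* First let $\alpha\in J$ be different from $e_n$. Put
$$(\mu,y)=\begin{cases}(\lambda+e_{i+1},\ \lambda_{i+1})&\text{if }\alpha=e_i-e_{i+1},\\ (\lambda-e_n,\ -\lambda_n)&\text{if }\alpha=2e_n\text{ or }e_{n-1}+e_n.\end{cases}$$
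The stabiliser of $\mu$ is $\{1,s_\alpha\}$. Take $\kappa=e_1$, so that $E_\kappa=\mathfrak{sl}_N$. Among $\lambda$ and the $\lambda\pm e_j$, only $\mu$ lies in $W\mu$. So the $\mu$-component of $P_\kappa\Sigma_\psi$ is $\Sigma_\psi(\mu)$.

The multiset $\tilde\mu$ arises from $\tilde\lambda$ by replacing $y,-y$ with $y+1,-y-1$, and $y\ne-\frac12$. A weight $\nu$ of $\mathfrak{sl}_N$ for which $\tilde\lambda+\nu$ is a permutation of $\tilde\mu$ must therefore raise an entry $y$ and lower an entry $-y$. Because $\alpha\in J$, at least one of these entries then equals its neighbour in its segment. By (a), $U(\tilde\lambda+\nu)=0$.

By (b), $\Sigma_\psi(\mu)$ vanishes on symmetric functions. In the even orthogonal case, either it is $\theta$-invariant or $\theta\mu\notin W\mu$. So $\Sigma_\psi(\mu)=0$ in all cases, and the criterion in (R1) applies.

Now let $\alpha=e_n$, so that $G=\mathrm{SO}_{2n+1}$ and $\lambda_n=\frac12$. Take $\kappa=(1,\dots,1)$ and the regular weight $\mu=\lambda+\kappa-\alpha$. Suppose that $\lambda+\nu=w\mu$ for a weight $\nu$ of $P_\kappa$. Then
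$$w^{-1}\nu=\kappa-\alpha+(\lambda-w^{-1}\lambda)\le\kappa,$$
so $\lambda-w^{-1}\lambda\le\alpha$ and $w\in\{1,s_\alpha\}$. The two resulting weights, $\kappa-\alpha$ and $s_\alpha\kappa$, have multiplicity one. So the $\mu$-component of $P_\kappa\Sigma_\psi$ is $\Sigma_\psi(\mu)+\Sigma_\psi(s_\alpha\mu)$.

The same computation applies to $\mathrm{GL}_{2n}$ and its middle simple root $\tilde\alpha$. It shows that the $\tilde\mu$-component of $U_\psi\otimes E_\kappa$ is $U(\tilde\mu)+U(s_{\tilde\alpha}\tilde\mu)$, which is zero by (a). Apply (b) and (R1). ∎

**Lemma 4.** *We have $\Sigma_\psi=M_{\varphi_\psi}+\sum c_\varphi M_\varphi$, where each $\varphi$ in the sum has $|\varphi|<|\varphi_\psi|$. If $x>0$, none of them contains $\mathrm{sgn}\cdot\chi|\cdot|^x$.*

*Proof.* We work on $\mathrm{GL}_N$. A *move* replaces two irreducible summands $\sigma\oplus\sigma'$ of a parameter by the parameter $\tau$ of a constituent of $\sigma\times\sigma'$ other than the Langlands quotient. By (R2), moves strictly lower the norm.

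The maximal submodule of a standard module is the kernel of the long intertwining operator, which is a product of rank-one operators (cf. [SV, §3]). By induction on the norm, the parameter of every constituent is therefore reached by moves. Inverting the unitriangular matrix of twisted multiplicities, we write the twisted character of $U_\psi$ as the twisted standard character of $\varphi_\psi$ plus a combination of those reached from it by moves. By (I1) this gives the first assertion.

For the second, it suffices to show that $\tau$ never contains a character with entry $x$. Suppose it does, and let $x$ be an entry of $\sigma$. Note that an irreducible parameter has the smallest norm among the parameters with its entries. There are three cases.

- If $\sigma$ is a character, the rest of $\tau$ has the entries of $\sigma'$. So the norm has not dropped.
- If $\sigma$ and $\sigma'$ lie in different blocks, then $\tau$ splits according to those blocks, since $\psi$ is spread. Again the norm has not dropped.
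- Otherwise $\sigma$ is two-dimensional and both summands lie in the block of $\psi_0$, whose largest entry is $x$. All their exponents are less than $x$, and by dominance so are those of $\tau$.

Each case is a contradiction. ∎

### 3.5. Proof of Theorem 2

Transfer commutes with multiplication by $\mathbb Z[X]^W$ and preserves infinitesimal characters. So if $\Theta'$ is stable on $H$, then $\mu\mapsto\mathrm{Tran}\,\Theta'(\mu)$ is the coherent family through $\mathrm{Tran}\,\Theta'$. Also $\widehat L\subset\widehat H$, so $\psi'$ has the same $J$ and the same $L^*$ as $\psi$.

**Step 1: the support.** Assume that $\psi$ and both factors of $\psi'$ are spread, and put $\Theta=\mathrm{Tran}\,\Sigma_{\psi'}$. By Lemma 4 and (I1), the standard characters in $\Theta$ have norm at most $|\varphi_\psi|$, so their types lie in $W_J$. By (R3), $\Theta=\sum_Q\mathcal R_Q(\Theta_Q)$ for unique virtual characters $\Theta_Q$.

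By Lemma 3, $\Theta$ is $J$-alternating, and by uniqueness so is each $\Theta_Q$. By (R1), $\Theta_Q$ is a combination of finite-dimensional characters. These are one-dimensional, because $\langle\lambda,\alpha^\vee\rangle=1$ for $\alpha\in J$. Thus $\Theta$ is a combination of the $\pi_Q$ and the $\pi_Q^-$.

The standard character of $\pi_Q^-$ does not occur in $\pi_Q$, since the two have equal norm. It does not occur in the terms belonging to other classes $Q$, by (R3). It does not occur in $\Theta$, by the second part of Lemma 4. So $\pi_Q^-$ has coefficient zero, and
$$\Theta=\sum_Q a_Q\pi_Q.$$

**Step 2: the coefficients.** The *discrete part* of a virtual character is the sum of the discrete series terms in its expansion in standard characters. Compare the formulas of Weyl and Harish-Chandra on a compact torus. They show that the discrete part of a one-dimensional character of $L(\mathbb R)$ is $(-1)^{q(L)}$ times the sum of the discrete series with its infinitesimal character. Therefore
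$$\text{the discrete part of }\pi_Q\text{ is }(-1)^{q(L)}\sum_{B\subset Q}\pi_B.\tag{6}$$

By stability, the discrete part of $\Sigma_{\psi'}$ is $c\,M_{\varphi'}$ for a scalar $c$, where $\varphi'$ is the discrete parameter of $H$ with infinitesimal character $\lambda$. By (I1), the discrete part of $\Theta$ is $c\,e(G)\sum_B\langle\dot s,\pi_B\rangle\pi_B$. Hence
$$a_Q=c\,e(G)(-1)^{q(L)}\langle\dot s,\pi_Q\rangle.$$

To find $c$, apply this to the factors of $H$ with the trivial endoscopic datum. This gives $\Sigma_{\psi'}=c\sum(-1)^{q(L)}\pi_Q$, summed over the classes $Q$ in $H$. The exponent of $\pi_Q$ is the half-sum of the restricted positive roots of $L$. So its norm is at most $|\varphi_{\psi'}|$, with equality only when $L$ is quasi-split. By Lemma 4, $M_{\varphi_{\psi'}}$ has coefficient $1$, so $c=(-1)^{q(L^*)}$. With (5), this proves the theorem for spread parameters.

**Step 3: translation.** For general $\psi$, apply the result to $\psi_t$ with $t$ large, and evaluate the coherent families at $\lambda$. By (R3) the right side becomes the one required for $\psi$. It remains to show that on each quasi-split factor, $\Sigma_{\psi_t}(\lambda)$ extends $\Sigma_\psi$.

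Use (b) for $\psi_t$ with $\kappa=t\omega$. Since $\lambda$ and $\kappa$ are dominant, the only weight that carries $\lambda+\kappa$ to a signed permutation of $\lambda$ is $-\kappa$. This is the usual translation lemma, and it also holds on $\mathrm{GL}_N$. The components above $\tilde\lambda$ are therefore $\Sigma_{\psi_t}(\lambda)$ and the irreducible representation $U_\psi$.

Thus $\Sigma_{\psi_t}(\lambda)=\pm\Sigma_\psi$ on symmetric functions. The standard characters of largest norm have positive coefficients on both sides, so the sign is $+$. ∎

## 4. Outer automorphisms

We return to the global notation.

**Lemma 5.** *The transfer of a symmetric $f_v$ is symmetric, with one exception. If $v\in S_0$ and $H=\mathrm{Sp}_{2a}\times\mathrm{SO}_{2b}$ with $b>0$, its stable orbital integrals change sign under the outer automorphism of $\mathrm{SO}_{2b}$.*

*Proof.* Let $\theta'$ be the pinned outer automorphism of an even orthogonal factor of $H$. Its dual is conjugation by a reflection $r$ that commutes with $s$ and with the Galois action. Transfer factors are invariant under isomorphisms of rigid inner twists and of refined endoscopic data [K1, §5.3].

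Suppose $G=\mathrm{SO}(V)$ is even orthogonal. The pure inner twist comes from an isometry $\beta:V^*_{\bar F_v}\to V_{\bar F_v}$. Choose rational isometries $g^*$ of $V^*$ and $g$ of $V$, both of determinant $-1$, with $g^*$ preserving the Whittaker datum. They carry $\beta$ to $g\beta g^{*-1}$, which differs from $\beta$ by an element of $\mathrm{SO}(V^*)(\bar F_v)$ and so defines an isomorphic twist. They carry the endoscopic datum to its conjugate by $r$, up to $\widehat G$. Transport of structure gives $\Delta(\theta'\gamma,\theta\delta)=\Delta(\gamma,\delta)$, as required.

Suppose $G^*$ is symplectic. Then $\theta'$ is induced by $(-1,r)\in\widehat G$. The lift $\dot s$ is the Clifford product of an orthonormal basis of $\mathbb C^{2b}$, so conjugation by $(-1,r)$ sends $\dot s$ to $-\dot s$. Thus
$$\Delta(\theta'\gamma,\delta)=\langle-1,z_v\rangle\,\Delta(\gamma,\delta).$$
The sign is $-1$ exactly when $G_v$ is not split. ∎

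**Remark 6.** For $G_v=\mathrm{SU}(2)$ and $H=\mathrm U(1)$, the transfer is a constant times $(\gamma-\gamma^{-1})O_\gamma(f)$, which is visibly odd.

The last computation in the proof also shows the effect of changing one localisation at one place of $S_0$: it multiplies $\langle\cdot,\pi\rangle$ by a nontrivial character of $\mathcal S_\psi$. Already for $n=1$, this exchanges the automorphic and non-automorphic members of a dihedral packet. So the convention of §2 cannot be omitted.

## 5. Proof of Theorem 1

Take the $\tilde\nu$-part of (2). A term of $I^G_{\rm disc}$ from a proper Levi subgroup has infinitesimal character fixed by a nontrivial Weyl element. Since $S\neq\emptyset$, there are no such terms, and the left side is $\operatorname{tr}(f\mid\mathcal A^2(G,\tilde\nu))$.

Let $\psi$ be any parameter of $G^*$ with infinitesimal character $\tilde\nu$, and let $v\in S$. The exponents of each $\tau_{i,v}$ lie in $\frac12\mathbb Z$ by algebraicity. They lie in $(-\frac12,\frac12)$ because $\tau_{i,v}$ is unitary and generic. So they vanish, and $\psi_v$ is an Adams–Johnson parameter. By (4), $\psi_v$ is a multiplicity-free sum of self-dual representations, so $\psi$ is discrete.

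Thus only pairs $(H,\psi')$ with $\psi=\xi\psi'$ discrete contribute. Formula (3) applies to $f^H$: by Lemma 5 if $S_0=\emptyset$, and by Lemma 5 and Corollary 8 below otherwise. Use (1) outside $S$, Theorem 2 at $S$, and $\prod_ve(G_v)=1$. The pair contributes
$$\iota(G,H)\,\frac{m_{\psi'}}{|\mathcal S_{\psi'}|}\ \epsilon_\psi(ss_\psi)\sum_{\pi\in\Pi_\psi}\langle ss_\psi,\pi\rangle\operatorname{tr}\pi(f).$$

It remains to count. A discrete parameter with $r\ge1$ summands of a single classical group $K$ has $m/|\mathcal S|=k(K)2^{-r}$, where $k(K)=4$ if $K$ is even orthogonal and $k(K)=2$ otherwise. Let $o=2$ if an automorphism of the datum exchanges $H_1$ and $H_2$, and $o=1$ otherwise.

For $H\ne G^*$, the constant $\iota(G,H)$ is $1/(2o)$ in the odd orthogonal case and $1/(4o)$ in the other cases [A13, §3.2]. Hence $\iota(G,H)\,k(H_1)k(H_2)=k(G^*)/o$. Each $s\in\mathcal S_\psi$ is an unordered splitting of $\psi$ and comes from exactly $o$ pairs. The total is therefore
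$$\sum_\psi\frac{m_\psi}{|\mathcal S_\psi|}\sum_{\pi\in\Pi_\psi}\ \sum_{s\in\mathcal S_\psi}\epsilon_\psi(ss_\psi)\langle ss_\psi,\pi\rangle\operatorname{tr}\pi(f).$$
Orthogonality of characters gives the theorem. ∎

## 6. The Pfaffian sign

Assume $S_0\ne\emptyset$. In this section $\eta$ denotes a discrete parameter of a quasi-split even orthogonal group $K_\eta$. We assume that at each place of $S_0$ its infinitesimal character on the general linear group has distinct integral entries. The even orthogonal factors in §5 are of this kind. These entries are nonzero, so all summands of $\eta$ have even dimension, and all subsums satisfy the same assumption.

The Pfaffian defines an element of the centre of the enveloping algebra that changes sign under $\theta$. Let $\mathcal P$ be the product of these elements over $S_0$. On $S_\eta$ it has at most two eigenvalues $\pm p\neq0$, and we write $S_\eta=S_\eta^{p}+S_\eta^{-p}$. Both parts are stable. Since $|S_0|$ is even, signs independent of the place can be ignored in all Pfaffians.

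**Proposition 7.** *There is a unique choice $p=p(\eta)$ for which $S_\eta^{-p}$ vanishes on symmetric functions. It is multiplicative in $\eta$. For $\eta=\tau[d]$, it is the eigenvalue of $\mathcal P$ on every discrete automorphic representation with parameter $\eta$. Coherent localisations exist, and they satisfy $\mathrm{Pf}(\eta)=p(\eta)$.*

We use the device of repeating summands of a parameter, as in [A13, Chapters 5 and 8].

*Proof.* Uniqueness holds because $S_\eta\ne0$ by (3). For existence we induct on the number of summands. After taking eigencomponents, we restrict all distributions to symmetric functions.

If $\eta$ is simple, put $\eta_1=\eta$ and $\eta_2=0$, and let $p_1=p$ be either eigenvalue. In this case $S_\eta=I_{{\rm disc},\eta}$, so both $S_\eta^{\pm p}$ are traces on subspaces of the discrete spectrum.

Otherwise write $\eta=\eta_1\boxplus\eta_2$ with $\eta_2$ simple, and put $p_1=p(\eta_1)$ and $p=p_1p(\eta_2)$. By induction, the proper endoscopic terms in (2) for $K_\eta$ have no $(-p)$-part. So $S_\eta^{-p}$ is again the trace on a subspace of the discrete spectrum.

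**A vanishing identity.** Consider (2) for the parameter $\eta\boxplus\eta_1$ on the quasi-split even orthogonal group $K^\sharp$ that has $K_\eta\times K_{\eta_1}$ as an endoscopic group. Discrete parameters are multiplicity free. So every term on the left is induced from a Levi subgroup whose linear factors carry $\eta_1$ and whose orthogonal factor carries $\eta_2$.

We have $\mathrm{Pf}(A\oplus-{}^tA\oplus Y)=\pm\det A\cdot\mathrm{Pf}\,Y$. Hence $\mathcal P$ acts on all these terms by $p_1^2p(\eta_2)=pp_1$, where $p(0)=1$. The $(-pp_1)$-part of the right side therefore vanishes.

Fix $u\in S_0$ and a large finite set $V$ of places, and use unit elements outside $V$. By the quasi-split multiplicity formula and induction on (2), all terms become finite combinations of characters. We now apply a linear map at each place of $V$.

*At $v\ne u$.* Let $R_v$ be the polynomial ring on the irreducible Weil–Deligne representations, so that a parameter $\varphi$ gives a monomial $[\varphi]$. Send a standard character $I_\pi$ with parameter $\varphi$ to $[\varphi]$ if $\langle\cdot,\pi\rangle=1$, and to $0$ otherwise. By (I1), this sends $M_\varphi$ to $[\varphi]$ and $\mathrm{Tran}(M_{\varphi'}\otimes M_{\varphi''})$ to $[\varphi'][\varphi'']$. In particular it is injective on stable virtual characters.

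*At $u$.* Let $\varphi\supset\varphi_1$ be the discrete Langlands parameters with the infinitesimal characters of $\eta_u$ and $\eta_{1,u}$. On $K_\eta$ and $K_{\eta_1}$, take the coefficient of $M_\varphi$ and of $M_{\varphi_1}$ respectively.

On $K^\sharp$, the component group of $\varphi\oplus\varphi_1$ has a quotient $\{\pm1\}^b$, indexed by the $b$ summands of $\varphi_1$. This is the $R$-group, so each of its characters $\zeta$ belongs to a member $\pi_\zeta$ of the packet. Take the average over $\zeta$ of $\zeta(-1,\dots,-1)$ times the coefficient of $\pi_\zeta$ in the standard basis. By (I1) and orthogonality, this sends $\mathrm{Tran}(M_{\varphi'}\otimes M_{\varphi''})$ to $1$ if $\{\varphi',\varphi''\}=\{\varphi,\varphi_1\}$, and to $0$ otherwise.

Let $g$ be the tensor product of these maps. It takes values in the integral domain $\bigotimes_{v\ne u}R_v$. The map at $u$ kills every endoscopic term except that of $\{\eta,\eta_1\}$, so
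$$g(S_\eta^{p})\,g(S_{\eta_1}^{-p_1})+g(S_\eta^{-p})\,g(S_{\eta_1}^{p_1})=0.\tag{7}$$

**Conclusion of the induction.** Theorem 2 and (1) show that Arthur's packet at $u$ is the Adams–Johnson packet. By (6), its members have linearly independent discrete parts. So for large $V$, the map $g$ does not kill a nonzero stable trace on a subspace of the $\eta$-part of the discrete spectrum. By (3), it does not kill $S_{\eta_1}$ either.

If $\eta$ is simple, (7) says $g(S_\eta^p)g(S_\eta^{-p})=0$. So one of the two traces vanishes, and hence so does the corresponding subspace. If $\eta$ is not simple, the first term of (7) vanishes by induction, and we get $S_\eta^{-p}=0$.

**Coherence.** Both $p$ and $\mathrm{Pf}$ are multiplicative, so it suffices to treat $\eta=\tau[d]$. If $d$ is odd, changing the localisation of $\tau$ at one place of $S_0$ reverses $\mathrm{Pf}(\eta)$. So we can arrange $\mathrm{Pf}(\eta)=p(\eta)$.

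If $d$ is even, then $\tau$ is symplectic and there is no choice. We use the standard residual representation (cf. [JLZ]) obtained from
$$\tau|\cdot|^{(d-1)/2}\otimes\tau|\cdot|^{(d-3)/2}\otimes\dots\otimes\tau|\cdot|^{1/2}.$$
At this point each simple relative root meets the pole at $1$ of $L(s,\tau\times\tau)$ or $L(s,\tau,\wedge^2)$. The other $L$-values in the constant term are taken at $s\ge2$. The local intertwining integrals converge and are nonzero. So the iterated residue is nonzero and only the longest Weyl element contributes to its constant term. It is therefore square-integrable.

Its infinitesimal characters are those of the $\tau_v[d]$, up to one $\theta$ applied at all places simultaneously. Since $|S_0|$ is even, $p(\eta)=\mathrm{Pf}(\eta)$. ∎

**Corollary 8.** *For coherent localisations, (3) holds for $\eta$ and every $f'$ that is antisymmetric at the places of $S_0$ and symmetric elsewhere. Here $\Sigma_{\eta_v}$, for $v\in S_0$, is the extension with the infinitesimal character of $\eta_v$.*

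*Proof.* Put $p=p(\eta)$. The function $\mathcal Pf'$ is symmetric, so $S_\eta^{-p}(f')=-p^{-1}S_\eta^{-p}(\mathcal Pf')=0$. Hence $S_\eta(f')=p^{-1}S_\eta(\mathcal Pf')$. Apply (3) to $\mathcal Pf'$, and note that $\mathcal P$ acts on $\prod_v\Sigma_{\eta_v}$ by $\mathrm{Pf}(\eta)=p$. ∎

This completes the proof of Theorem 1.
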